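# Optimal transport as a projection: a short proof of existence for the semi-geostrophic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourne, Egan, Pelloni and Wilkinson proved that the three-dimensional semi-geostrophic equations have a unique $C^2$ particle solution when the particles start at distinct heights. They obtained energy-conserving weak solutions for all compactly supported initial measures as uniform limits of these. We give a short proof of both results which takes from optimal transport only Brenier's theorem. The key observation is that, for particles at distinct heights, the transport problem is a nearest-point projection onto a fixed convex set in a Hilbert space. The particle velocities are therefore globally Lipschitz, and the second time derivative comes from the orthogonality relation for the projection.

## 1. The theorem and its history

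Let $\Omega\subset\mathbb R^3$ be a bounded open set of volume $1$, with $|x|<R$ on $\Omega$, and let $\lambda$ be Lebesgue measure on $\Omega$. Let $B_\rho$ be the closed ball of radius $\rho$ about $0$. Spaces of probability measures carry the Wasserstein distance $W_2$. On $\mathcal P(B_\rho)$ this distance metrises weak convergence, so $\mathcal P(B_\rho)$ is compact.

The following theorem is needed even to state the equations.

**Brenier's theorem** ([5]; [20, Theorem 2.12]). *For $\nu\in\mathcal P(B_\rho)$ there is a convex $\rho$-Lipschitz function $P:\mathbb R^3\to\mathbb R$ with $(\nabla P)_\#\lambda=\nu$. Up to $\lambda$-null sets, $Z_\nu:=\nabla P$ is the only gradient of a convex function that pushes $\lambda$ to $\nu$. It minimises $\int_\Omega|Z(x)-x|^2dx$ among all maps with $Z_\#\lambda=\nu$, and the minimum is $W_2^2(\lambda,\nu)$.*

To get the Lipschitz normalisation, replace any Brenier potential by the supremum of its affine minorants with slope in $B_\rho$.

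Put $J(x_1,x_2,x_3)=(-x_2,x_1,0)$ and, for a test function $\psi$,
$$A(\nu,\psi)=\int_\Omega J\big(Z_\nu(x)-x\big)\cdot\nabla\psi\big(Z_\nu(x)\big)\,dx .$$
A *solution* of the semi-geostrophic equations on $[0,T]$ with initial measure $\bar\alpha$ is a continuous curve $(\alpha_t)$ of compactly supported probability measures such that
$$\int_0^T\!\Big[\int\partial_t\varphi(\cdot,t)\,d\alpha_t+A\big(\alpha_t,\varphi(\cdot,t)\big)\Big]dt=\int\varphi(\cdot,T)\,d\alpha_T-\int\varphi(\cdot,0)\,d\bar\alpha\tag{1}$$
for all $\varphi\in C_c^\infty(\mathbb R^3\times\mathbb R)$. This is the definition used in [15] and [4]. With $Z=Z_\nu$, the *geostrophic energy* is
$$\begin{aligned}E[\nu]&=\int_\Omega\Big(\tfrac12(Z_1-x_1)^2+\tfrac12(Z_2-x_2)^2-x_3Z_3\Big)dx\\&=\tfrac12W_2^2(\lambda,\nu)-\tfrac12\int z_3^2\,d\nu-\tfrac12\int_\Omega x_3^2\,dx .\end{aligned}\tag{2}$$

A solution is *discrete* if $\alpha_t=\sum_{i=1}^Nm_i\delta_{z_i(t)}$, with fixed masses $m_i>0$ and continuous paths $z_i$ that are pairwise distinct at each time. A finitely supported probability measure is *well prepared* if its atoms have distinct heights, that is, distinct third coordinates.

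**Theorem** (Bourne, Egan, Pelloni and Wilkinson [4, Theorems 3.5 and 3.6]). *Let $\Omega$ be convex and $0<T<\infty$.*

*(a) Every well-prepared $\bar\alpha$ is the initial measure of exactly one discrete solution. Its paths are $C^2$, and $E[\alpha_t]$ and $W_2(\lambda,\alpha_t)$ are constant in time.*

*(b) Every compactly supported probability measure $\bar\alpha$ is the initial measure of a solution $\alpha$ that is Lipschitz in time for $W_2$ and conserves the same two quantities. Moreover, there are discrete solutions $\alpha^n$ with $C^2$ paths such that*
$$\sup_{t\in[0,T]}W_2(\alpha^n_t,\alpha_t)\to0 .$$

### Previous results

Benamou and Brenier [2] constructed weak solutions for $L^p$ data with $p>3$. This was extended to $L^1$ data in [16], and to measures by Loeper [15] and by Feldman and Tudorascu [11]. Carlier and Malamut [6] gave another construction, by entropic regularisation, which relies on a stability theorem for Schrödinger potentials. Feldman and Tudorascu [10] used the theory of Ambrosio and Gangbo [1] to obtain particle solutions with Lipschitz paths. These results do not give the uniqueness and $C^2$ regularity in (a), or the approximation in (b).

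To my knowledge, the simplest known proof of the full theorem is the one in [4]. It has four main ingredients:

1. Kantorovich duality, which describes the optimal partition by Laguerre weights.
2. The theorem of de Gournay, Kahn and Lebrat [9] (see also [14]) that integrals over Laguerre cells are $C^1$ in the points and weights. Its proof constructs flows that follow the moving faces and estimates the errors near edges.
3. Invertibility of a reduced graph Laplacian, and the implicit function theorem for the weights.
4. Quantitative stability of optimal maps [17], for the passage to the limit.

The compressible analogue [3] follows the same strategy. The recent proof in [12] that the semi-discrete transport cost is $C^2$ also rests on [9].

### What is new

The proof below uses none of these four ingredients. The first three are replaced by two new steps.

* **Lemma 2** identifies the optimal partition with a projection in a Hilbert space, by integrating along vertical lines. The particle equation is then globally Lipschitz, so existence and uniqueness are immediate.
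* **Lemma 4** obtains the second time derivative by taking difference quotients in the orthogonality relation for this projection. No faces, edges or surface integrals occur.

The fourth ingredient is replaced by a classical compactness argument, Lemma 1. Apart from Brenier's theorem, only textbook analysis is used.

The argument also gives something more. Convexity of $\Omega$ is needed only for the $C^2$ regularity.

**Complement.** *Suppose only that every vertical line meets $\Omega$ in an interval, possibly empty. Then, for fixed masses and fixed distinct heights, the particle velocity field is globally Lipschitz, and the Theorem holds with $C^{1,1}$ in place of $C^2$.*

This allows non-convex coastlines and bottom topography. For such domains it supplies the Lipschitz estimate needed for the particle equation, which was left open in [4, Remark 4.12].

### Borrowed ideas

The outer scheme, which evolves particles at distinct heights and then applies the Arzelà–Ascoli theorem, is that of [4]. The particle description goes back to Cullen and Purser [8]. Lemma 1 is due to Brenier [5] and was used for the same purpose by Loeper [15]. That potential energy is quadratic in layer depth is familiar from shallow-water theory; see [7]. The principle that the derivative of a projection is often another projection is due to Mignot [18] and Haraux [13]. The comparison argument for energy conservation is standard; see for example [6]. Lemma 3 is a form of the classical equivalence of metrics on convex bodies [19]. Everything we need from these sources is proved below.

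**Convention.** In Sections 2, 3, 4 and 6 we assume only the hypothesis of the Complement. In Section 5, $\Omega$ is convex.

## 2. Continuity of the optimal map

**Lemma 1.** *The map $\nu\mapsto Z_\nu$ is continuous from $\mathcal P(B_\rho)$ to $L^2(\Omega;\mathbb R^3)$. Hence $A(\cdot,\psi)$ is continuous on $\mathcal P(B_\rho)$ for each test function $\psi$.*

*Proof.* Let $\nu_n\to\nu$, and take convex $\rho$-Lipschitz potentials $P_n$ with $P_n(0)=0$. Every subsequence has a further subsequence that converges locally uniformly to a convex function $P$. At almost every $x$, all the $P_n$ and $P$ are differentiable. At such an $x$, every limit point of $\nabla P_n(x)$ along this subsequence is a subgradient of $P$ at $x$, and so equals $\nabla P(x)$. By dominated convergence, $\nabla P_n\to\nabla P$ in $L^2(\Omega)$ and $(\nabla P)_\#\lambda=\nu$. The uniqueness in Brenier's theorem gives $\nabla P=Z_\nu$. ∎

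## 3. The optimal partition is a projection

Write $x=(y,r)\in\mathbb R^2\times\mathbb R$. The *shadow* of a set is its image under $(y,r)\mapsto y$. We have
$$\Omega=\{(y,r):y\in\omega,\ a(y)<r<b(y)\},$$
where $\omega$ is the shadow of $\Omega$, and $a,b$ are bounded and semicontinuous.

Fix masses $m_1,\dots,m_N>0$ with sum $1$ and heights $\theta_1<\dots<\theta_N$. For $p=(p_1,\dots,p_N)\in(\mathbb R^2)^N$ put
$$z_i=(p_i,\theta_i),\qquad \nu_p=\sum_im_i\delta_{z_i}.$$

**Cells.** Choose a Brenier potential $P$ for $\nu_p$. The points where $P(x)-z_i\cdot x$ attains its minimum over $\mathbb R^3$ form a convex set. Let $C_i=C_i(p)$ be the intersection of its interior with $\Omega$. Then $\nabla P=z_i$ on $C_i$. Conversely, every point where $\nabla P=z_i$ is a minimum point, and the boundary of a convex set is null. So the $C_i$ are disjoint open sets of volumes $m_i$. They are convex if $\Omega$ is.

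Let $d_i(y)$ be the length of the vertical section of $C_i$ over $y$, and define
$$u(p)=(u_1,\dots,u_{N-1}),\qquad u_k=a+d_1+\dots+d_k .$$
Also put $u_0=a$ and $u_N=b$. Since the cells fill $\Omega$ up to a null set, $d_i=u_i-u_{i-1}$ a.e. for $1\le i\le N$. The horizontal centroid of $C_i$ is therefore
$$c_i(p)=\frac1{m_i}\int_{C_i}y\,dx=\frac1{m_i}\int_\omega y\,(u_i-u_{i-1})\,dy.\tag{3}$$

**The Hilbert space.** Put $\sigma_k=\theta_{k+1}-\theta_k>0$, and give $H=L^2(\omega)^{N-1}$ the inner product
$$\langle v,w\rangle=\sum_{k=1}^{N-1}\sigma_k\int_\omega v_kw_k\,dy .$$
If $N=1$, then $H=\{0\}$. With the convention $v_0=a$, $v_N=b$, let
$$K=\Big\{v\in H:\ v_i-v_{i-1}\ge0\ \text{a.e. and}\ \int_\omega(v_i-v_{i-1})\,dy=m_i\ \text{ for }1\le i\le N\Big\}.$$
This set is closed and convex, contains $u(p)$, and does not depend on $p$. Define a linear map $G:(\mathbb R^2)^N\to H$ by
$$(Gp)_k(y)=\frac{(p_k-p_{k+1})\cdot y}{\sigma_k}.$$

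**Lemma 2.** *The point of $K$ nearest to $Gp$ is $u(p)$. Consequently $u$ and the $c_i$ are globally Lipschitz functions of $p$.*

*Proof.* Each $v\in K$ cuts $\Omega$ into layers $\{v_{i-1}(y)<r<v_i(y)\}$ of volumes $m_i$. The map $Z^v$ that sends the $i$th layer to $z_i$ pushes $\lambda$ to $\nu_p$. Almost everywhere in $\Omega$,
$$Z^v=z_N-\sum_{k=1}^{N-1}(z_{k+1}-z_k)\,\mathbf 1_{\{r<v_k(y)\}} .$$
Put $g=Gp$, so that $(z_{k+1}-z_k)\cdot x=\sigma_k(r-g_k(y))$. Note that $\int_\Omega|Z^v|^2dx=\sum_im_i|z_i|^2$ does not depend on $v$. Writing "const" for terms independent of $v$, we get
$$\int_\Omega|Z^v-x|^2dx=\text{const}+\sum_k\sigma_k\int_\omega\int_{a(y)}^{v_k(y)}2\big(r-g_k(y)\big)\,dr\,dy=\text{const}+\|v-g\|^2.\tag{4}$$

The optimal map is itself of this form. Indeed, on each vertical line the sections of the $C_i$ are intervals, possibly empty. They occur in the order of $i$, because $P$ is convex and $\partial_rP=\theta_i$ on $C_i$. For almost every $y$ they fill $(a(y),b(y))$ up to a null set. Hence, up to null sets,
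$$C_i=\{u_{i-1}(y)<r<u_i(y)\},\tag{5}$$
that is, $Z^{u(p)}=Z_{\nu_p}$. By (4), $u(p)$ minimises $\|v-g\|$ over $K$.

Projection onto a closed convex set is $1$-Lipschitz, $G$ is linear, and (3) is a continuous affine function of $u\in H$. This gives the last assertion. ∎

## 4. Discrete solutions

We prove all of part (a) except the $C^2$ regularity. After ordering its atoms by height, a well-prepared measure has the form $\bar\alpha=\nu_{\bar p}$. Write $(y_1,y_2)^\perp=(-y_2,y_1)$ and consider
$$\dot p_i=\big(p_i-c_i(p)\big)^\perp,\qquad p(0)=\bar p.\tag{6}$$
By Lemma 2 the right-hand side is globally Lipschitz. So (6) has a unique solution on $\mathbb R$, and $\dot p$ is Lipschitz on bounded intervals. Put $z_i(t)=(p_i(t),\theta_i)$ and $\alpha_t=\nu_{p(t)}$.

**Existence.** Equation (6) says that
$$m_i\dot z_i(t)=\int_{\{x\in\Omega\,:\,Z_{\alpha_t}(x)=z_i(t)\}}J\big(z_i(t)-x\big)\,dx.\tag{7}$$
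Hence $A(\alpha_t,\psi)=\sum_im_i\dot z_i\cdot\nabla\psi(z_i)$. The integrand in (1) is therefore $\frac d{dt}\sum_im_i\varphi(z_i(t),t)$, and (1) holds.

**Uniqueness.** Let $\beta$ be any discrete solution with initial measure $\bar\alpha$. Testing (1) with products $\phi(t)\psi(z)$ gives $\beta_0=\bar\alpha$ and
$$\frac d{dt}\int\psi\,d\beta_t=A(\beta_t,\psi).$$
The derivative is classical, because the right-hand side is continuous by Lemma 1. Since $\beta_0=\bar\alpha$, after relabelling the masses of $\beta$ are the $m_i$ and its paths start at the points $(\bar p_i,\theta_i)$.

At a given time, take $\psi$ equal to a coordinate function near one atom and to zero near the others. This shows that the paths of $\beta$ are $C^1$ and satisfy (7), with $\beta$ in place of $\alpha$. The range of $J$ is horizontal, so the heights are constant. The horizontal components then solve (6), and $\beta=\alpha$.

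**Conservation.** Let $e(t)=W_2^2(\lambda,\alpha_t)$. The map sending $C_i(p(t))$ to $z_i(s)$ pushes $\lambda$ to $\alpha_s$. Hence
$$e(s)-e(t)\le\sum_im_i\Big[2\big(p_i(t)-c_i(p(t))\big)\cdot\big(p_i(s)-p_i(t)\big)+|p_i(s)-p_i(t)|^2\Big].$$
Uniformly on $[0,T]$ we have $p_i(s)-p_i(t)=(s-t)\dot p_i(t)+O(|s-t|^2)$. By (6), $\dot p_i(t)$ is orthogonal to $p_i(t)-c_i(p(t))$. So $e(s)-e(t)\le M|s-t|^2$ for some constant $M$. Exchanging $s$ and $t$ gives $|e(s)-e(t)|\le M|s-t|^2$, so $e$ is constant. The heights are also constant, so $E[\alpha_t]$ is constant by (2).

**Bounds.** By (7), $|\dot z_i-Jz_i|\le R$. Since $e^{-tJ}$ is orthogonal, the curve $e^{-tJ}z_i(t)$ has speed at most $R$. Thus on $[0,T]$,
$$|z_i(t)|\le|z_i(0)|+RT,\qquad|\dot z_i(t)|\le|z_i(t)|+R.\tag{8}$$

## 5. The second derivative

In this section $\Omega$ is convex, so the cells are convex. We need one geometric fact. Here $B(x,\varepsilon)$ denotes an open ball.

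**Lemma 3.** *Let $C,C'\subset\Omega$ be nonempty open convex sets, and let $\varepsilon>0$.*

*(i) If $B(x,\varepsilon)\subset C$ and $x\notin C'$, then $|C\setminus C'|\ge\frac12|B(x,\varepsilon)|$.*

*(ii) If $x\in C'$ and $\operatorname{dist}(x,C)\ge\varepsilon$, then $|C'\setminus C|\ge(\varepsilon/2R)^3|C'|$.*

*Proof.* In (i), $C'$ lies on one side of a plane through $x$. In (ii), necessarily $\varepsilon<2R$, and the set $x+\frac{\varepsilon}{2R}(C'-x)$ lies in $C'\cap B(x,\varepsilon)$, which is disjoint from $C$. ∎

**Lemma 4.** *If $t\mapsto p(t)$ is $C^1$ on $\mathbb R$, then so is each $t\mapsto c_i(p(t))$.*

*Proof.* Write $u(t)$, $C_i(t)$ and $d_i(t)$ for the objects attached to $p(t)$, and put $g(t)=Gp(t)$. Fix $t_0$. Let $S_i$ be the shadow of $C_i(t_0)$. It is a bounded open convex subset of $\mathbb R^2$, so $\partial S_i$ is null.

For a direction $w\in H$, put $\Delta_iw=w_i-w_{i-1}$ for $1\le i\le N$, with $w_0=w_N=0$. This is the change in the thickness of the $i$th layer when $w$ is added to a point of $K$. Let $\Pi$ be the orthogonal projection of $H$ onto the closed subspace
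$$V=\Big\{w\in H:\ \int_\omega w_k\,dy=0\text{ for all }k,\quad\Delta_iw=0\text{ a.e. outside }S_i\text{ for all }i\Big\}.$$
We claim that
$$\frac{u(s)-u(t)}{s-t}\rightharpoonup\Pi\dot g(t_0)\quad\text{weakly in }H\text{ as }s,t\to t_0,\ s\ne t.\tag{9}$$

The claim implies the lemma. Let $f$ be a coordinate of $c_i(p(\cdot))$. By (3) and (9), at every $t_0$ the quotient $(f(s)-f(t))/(s-t)$ has a limit as $s,t\to t_0$. Taking $t=t_0$ shows that $f$ is differentiable everywhere and that this limit is $f'(t_0)$. Letting $s\to t$ first then shows that $f'(t)\to f'(t_0)$ as $t\to t_0$.

By Lemma 2, the quotients in (9) are bounded near $t_0$. It therefore suffices to show that any weak limit $q$ of them, along sequences $s_n,t_n\to t_0$, equals $\Pi\dot g(t_0)$.

*Step 1: the shadows move continuously.* By (5) and Lemma 2, as $t\to t_0$,
$$|C_i(t)\,\triangle\,C_i(t_0)|\le\|u_i(t)-u_i(t_0)\|_{L^1}+\|u_{i-1}(t)-u_{i-1}(t_0)\|_{L^1}\to0 .$$
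This has two consequences.

* **(Out)** For each $\varepsilon>0$ and all $t$ near $t_0$, we have $d_i(t)=0$ on $\{\operatorname{dist}(\cdot,S_i)\ge\varepsilon\}$.
* **(In)** For each compact $Q\subset S_i$ there is $\varepsilon>0$ such that $d_i(t)\ge\varepsilon$ on $Q$ for all $t$ near $t_0$.

(Out) follows from Lemma 3(ii), since $|C_i(t)|=m_i$. For (In), use compactness to choose $\varepsilon$ such that over each $y\in Q$ there is a point $x$ with $B(x,2\varepsilon)\subset C_i(t_0)$. By Lemma 3(i), all the balls $B(x,\varepsilon)$ lie in $C_i(t)$ as soon as $|C_i(t_0)\setminus C_i(t)|<\frac12|B(0,\varepsilon)|$.

*Step 2: $q\in V$.* The integrals $\int_\omega v_k\,dy$ are the same for all $v\in K$, so $\int_\omega q_k\,dy=0$. Also $\Delta_i(u(s)-u(t))=d_i(s)-d_i(t)$. By (Out), $\Delta_iq=0$ a.e. on $\{\operatorname{dist}(\cdot,S_i)\ge\varepsilon\}$ for every $\varepsilon>0$. Since $\partial S_i$ is null, $q\in V$. Thus
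$$h:=\Pi\dot g(t_0)-q\in V,$$
and it remains to show that $h=0$.

*Step 3: orthogonality.* Let $U$ be the linear space of bounded $w\in H$ such that each $\Delta_iw$ vanishes a.e. outside some compact subset of $S_i$. Suppose that $w\in U$ and $\int_\omega w_k\,dy=0$ for all $k$. Then $w\in V$. By (In), $u(t)\pm\tau w\in K$ for all small $\tau>0$ and all $t$ near $t_0$. Since $u(t)$ is the point of $K$ nearest to $g(t)$,
$$\langle g(t)-u(t),w\rangle=0\qquad\text{for all }t\text{ near }t_0 .$$
Taking difference quotients between $s_n$ and $t_n$ gives $\langle\dot g(t_0)-q,w\rangle=0$. As $w\in V$, this says that $\langle h,w\rangle=0$.

*Step 4: $h=0$.* A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. So Step 3 gives numbers $\mu_k$ with
$$\langle h,w\rangle=\sum_k\mu_k\int_\omega w_k\,dy\qquad\text{for all }w\in U.\tag{10}$$
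Let
$$F_j=\{y\in\omega:\ |h(y)|\le j,\ \operatorname{dist}(y,\partial S_i)\ge1/j\text{ for all }i\}.$$
The function $\Delta_i(h\mathbf 1_{F_j})=(\Delta_ih)\mathbf 1_{F_j}$ vanishes a.e. outside the compact set $\{y\in S_i:\operatorname{dist}(y,\partial S_i)\ge1/j\}$. Hence $h\mathbf 1_{F_j}\in U$. The sets $F_j$ increase to $\omega$ up to a null set, so $h\mathbf 1_{F_j}\to h$ in $H$. Taking $w=h\mathbf 1_{F_j}$ in (10) and letting $j\to\infty$ gives
$$\|h\|^2=\sum_k\mu_k\int_\omega h_k\,dy=0,$$
because $h\in V$. This proves (9). ∎

The solution of (6) is $C^1$. By Lemma 4, the right-hand side of (6) is $C^1$ in time along it, so the solution is $C^2$. This completes the proof of part (a).

## 6. General initial measures

Let $\bar\alpha\in\mathcal P(B_{\rho_0})$. Partition $\mathbb R^3$ into half-open cubes of side $1/n$. In each of the finitely many cubes of positive mass choose a point, so that the chosen points have distinct heights. Move the mass of each cube to its point. This gives a well-prepared measure $\bar\alpha^n\in\mathcal P(B_{\rho_0+2})$ with $W_2(\bar\alpha^n,\bar\alpha)\le\sqrt3/n$.

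Let $\alpha^n$ be the discrete solution starting from $\bar\alpha^n$, and put $\rho=\rho_0+2+RT$. By (8), its particles stay in $B_\rho$ and have speed at most $\rho+R$. Coupling each particle at time $s$ with itself at time $t$ gives
$$W_2(\alpha^n_s,\alpha^n_t)\le(\rho+R)|s-t| .$$
Since $\mathcal P(B_\rho)$ is compact, the Arzelà–Ascoli theorem gives a subsequence that converges uniformly on $[0,T]$. Its limit $\alpha$ satisfies the same Lipschitz bound, and $\alpha_0=\bar\alpha$.

Write (1) for $\alpha^n$ along this subsequence. The expression in square brackets is bounded uniformly in $n$ and $t$. By Lemma 1, it converges for each $t$ to the corresponding expression for $\alpha$. The right-hand side converges as well. By dominated convergence, $\alpha$ satisfies (1) with initial measure $\bar\alpha$.

Finally, $W_2(\lambda,\cdot)$ is continuous on $\mathcal P(B_\rho)$, and so is $E$ by (2). Both are constant along each $\alpha^n$, hence along $\alpha$. This proves part (b) and the Theorem. ∎

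Convexity of $\Omega$ was used only in Section 5. Without that section, the same proof gives $C^{1,1}$ paths, which proves the Complement. ∎
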